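\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A note on the first eigenfunction of a horoconvex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subject of this note is the first Dirichlet eigenfunction $u>0$ of a bounded domain $\Omega$ in the hyperbolic space $\bH^{n}$ of curvature $-1$, where $n\geq 3$. We allow domains of two kinds.
\begin{itemize}
\item {\em Horoconvex} domains: each point of $\partial\Omega$ lies on the boundary of a horoball containing $\Omega$. No smoothness is assumed.
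\item Smooth convex domains whose boundary has non-negative sectional curvature. Equivalently, the principal curvatures satisfy $\kappa_{i}\kappa_{j}\geq 1$ for $i\neq j$.
\end{itemize}
A smooth domain of the first kind has all $\kappa_{i}\geq 1$, so it is also of the second kind. The geometry that we need is collected in Section 3.

\

Brascamp and Lieb \cite{BL} proved that $\log u$ is concave for every convex domain in Euclidean space, and the same holds in the sphere \cite{LW}. For convex domains in hyperbolic space it is false \cite{Sh}. Moreover, the gap $\lambda_{2}-\lambda_{1}$ between the first two eigenvalues can be arbitrarily small at a fixed diameter \cite{B+}. Attention has therefore turned to horoconvex domains \cite{NSW}, and to the question whether the Brascamp--Lieb theorem holds for them. We show that it does.

\begin{thm}
Let $n\geq 3$ and let $\Omega\subset\bH^{n}$ be a bounded domain of either kind. Then $v=-\log u$ satisfies
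$$\Hess v(X,X)+\Hess v(Y,Y)>2\,\vert X\wedge Y\wedge\nabla v\vert$$
at every point of $\Omega$, for all tangent vectors $X,Y$ which are not both zero. In particular, the Hessian of $\log u$ is negative definite throughout $\Omega$.
\end{thm}

There is no restriction on the size of $\Omega$. The closest earlier result known to us in these dimensions is that of Wei and Xiao \cite{WX}, who prove a strong form of log-concavity for horoconvex domains of small diameter. Khan, Saha and Tuerkoen \cite{KST}, \cite{KT} obtain concavity estimates after a conformal change of metric. The hyperbolic plane is outside the scope of our method, but there one can argue with nodal lines. See \cite{GP} for the uniqueness of the critical point and the recent preprint \cite{DENW}, which as we understand it settles the case $n=2$.

The idea comes from Donaldson's note \cite{D} on the Mukai--Umemura manifold. He regards an $SO(3)$-invariant plurisubharmonic function on $PSL(2,\bC)$ as a convex function on $\bH^{3}$, and then locates its minimum by symmetry. Plurisubharmonicity is in fact strictly stronger than convexity here. Our main point is that the stronger condition, imposed on $-\log u$ along every totally geodesic $\bH^{3}\subset\bH^{n}$, is preserved by the heat equation. In Section 2 we use the same argument to prove log-concavity for horoconvex domains in $G/K$, for any complex reductive group $G$.

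\

Theorem 1 has the following consequences.

\begin{cor}
Let $\Omega$ be as in Theorem 1, with diameter $D$.
\begin{enumerate}
\item The only critical point of $u$ is a non-degenerate maximum. If a group of isometries preserves $\Omega$ and has a single fixed point, the maximum is at that point.
\item The other level sets of $u$ in $\Omega$ are convex hypersurfaces of positive sectional curvature.
\item $\lambda_{2}-\lambda_{1}\geq \pi^{2}D^{-2}e^{-(n-1)D^{2}/8}$.
\end{enumerate}
\end{cor}

For horoconvex domains a lower bound on the gap in terms of $n$ and $D$ was first found in \cite{KT}. The third item extends this to domains of the second kind, and we do not claim that the dependence on $D$ is optimal. The constant $1$ in our curvature hypotheses, on the other hand, is sharp. We show in Section 3 that log-concavity can fail when all $\kappa_{i}\geq\kappa$, for any given $\kappa<1$.

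\section{Proof of the Theorem}

We first set up some notation. A {\em triple} at a point of $\bH^{n}$ is a collection of tangent vectors $Z=(X,Y,W)$ such that $W$ is orthogonal to $X$ and $Y$, and $\vert W\vert=\vert X\wedge Y\vert$. Put $\vert Z\vert^{2}=\vert X\vert^{2}+\vert Y\vert^{2}$. For a $C^{2}$ function $f$ put
$$Q_{Z}(f)=\Hess f(X,X)+\Hess f(Y,Y)-2\,df(W),\qquad \vert Zf\vert^{2}=df(X)^{2}+df(Y)^{2}.$$
Then $Q_{Z}$ is linear in $f$, and for a function $\chi$ of one variable
\begin{equation}\label{chain}
Q_{Z}(\chi(f))=\chi'(f)\,Q_{Z}(f)+\chi''(f)\,\vert Zf\vert^{2}.
\end{equation}
For given $X,Y$ the largest value of $df(W)$ is $\vert X\wedge Y\wedge\nabla f\vert$. So Theorem 1 asserts that $Q_{Z}(v)>0$ for all non-zero triples. Our Laplacian $\Delta$ is the trace of the Hessian.

\

Let $G=SL(2,\bC)$, $K=SU(2)$ and $\cH=G/K$, with base point $P_{0}$. The tangent space at $P_{0}$ is the space $\fp$ of trace-free Hermitian matrices, and the Lie algebra of $K$ is $i\fp$. The norm $\vert X\vert^{2}=2\,{\rm tr}\,X^{2}$ makes $\cH$ a copy of $\bH^{3}$. With the appropriate orientation, the cross product on $\fp$ is
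$$X\times Y=i[X,Y].$$
We view an element $\zeta$ of the Lie algebra of $G$ as a real left-invariant vector field, and write $\Lambda_{\zeta}=\zeta^{2}+(i\zeta)^{2}$. Thus $\Lambda_{\zeta}F(g)$ is the Laplacian of $z\mapsto F(ge^{z\zeta})$ at $0\in\bC$. A $C^{2}$ function $F$ is plurisubharmonic exactly when $\Lambda_{\zeta}F\geq 0$ for all $\zeta$.

Given a totally geodesic isometric embedding $\iota:\cH\rightarrow\bH^{n}$, we lift a function $f$ on $\bH^{n}$ to the function $\tilde{f}(g)=f(\iota(gP_{0}))$ on $G$.

\begin{lem}
Let $\zeta=X+iY$ with $X,Y\in\fp$. Then $\Lambda_{\zeta}\tilde{f}(g)=Q_{Z}(f)$, where $Z$ is the image of $(X,Y,X\times Y)$ under the derivative of $\iota\circ g$.
\end{lem}

Calculations of this kind are well known; compare \cite{AL}. The vector fields $iX$ and $iY$ annihilate $\tilde{f}$, so
$$\zeta^{2}\tilde{f}=X^{2}\tilde{f}+[iY,X]\tilde{f},\qquad (i\zeta)^{2}\tilde{f}=Y^{2}\tilde{f}-[iX,Y]\tilde{f}.$$
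Add these, and use the fact that $s\mapsto\iota(ge^{sX}P_{0})$ is a geodesic.

\

For an open set $U\subset\bH^{n}$, let $\cP(U)$ be the set of continuous functions $f$ on $U$ such that, for every $\iota$, the lift $\tilde{f}$ is plurisubharmonic where it is defined. Every triple arises as in Lemma 1. Hence a $C^{2}$ function lies in $\cP(U)$ if and only if $Q_{Z}(f)\geq 0$ for all $Z$, and taking $Y=0$ shows that such a function is convex.

The set $\cP(U)$ is a convex cone, closed under locally uniform limits. Since $\cP(\bH^{n})$ is invariant under isometries, averaging over isometries close to the identity approximates any of its elements, locally uniformly, by smooth ones. The only property of $\Omega$ that we use is the following, which is checked in Section 3.
\begin{quote}
$(*)$ \ $\Omega$ is convex, and $\overline{\Omega}$ is the zero set of a non-negative function $V_{\Omega}\in\cP(\bH^{n})$.
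\end{quote}

Fix a point $o$ and let $\rho=\cosh\dist(o,\cdot)$. Since $\Hess\rho$ is $\rho$ times the metric and $\vert\nabla\rho\vert<\rho$, we have
\begin{equation}\label{rho}
Q_{Z}(\rho)>0\quad\mbox{for all } Z\neq 0.
\end{equation}

\

The heart of the matter is the next calculation.

\begin{prop}
Let $v$ and $\phi$ be smooth functions near a point $x$, with $Q_{Z}(v)\geq\phi\vert Z\vert^{2}$ for all triples at all points near $x$. Suppose that equality holds for a triple $Z$ at $x$ with $\vert Z\vert=1$. Then, for this triple,
$$Q_{Z}(\Delta v-\vert\nabla v\vert^{2})\geq\Delta\phi-C(1+\vert\nabla v\vert)(\vert\phi\vert+\vert\nabla\phi\vert)-2\phi^{2},$$
where $C$ depends only on $n$.
\end{prop}

Replacing $(X,Y)$ by $(X\cos\theta+Y\sin\theta,\,Y\cos\theta-X\sin\theta)$ does not change $Q_{Z}$. So we can choose an orthonormal basis $e_{1},\dots,e_{n}$ at $x$ with
$$Z=(ae_{1},\,be_{2},\,ab\,e_{3}),\qquad a\geq b\geq 0,\qquad a^{2}+b^{2}=1.$$
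Write $S=\Hess v$, $S_{jk}=S(e_{j},e_{k})$ and $p_{j}=dv(e_{j})$. We claim that we may assume
\begin{equation}\label{normal}
p_{j}=0,\qquad S(X,e_{j})=S(Y,e_{j})=0,\qquad S_{jj}\geq S_{22}\qquad\mbox{for } j\geq 4.
\end{equation}
This is because $Z$ minimises $Q_{Z}(v)-\phi\vert Z\vert^{2}$ among triples at $x$. If $b>0$, we get the first statement by rotating $W$ towards $e_{j}$, the second by rotating $X$ or $Y$ towards $e_{j}$, and the third by replacing $Y$ with $be_{j}$. If $b=0$, then $e_{1}$ is an eigenvector for the least eigenvalue of $S$, which gives the second statement. Comparison with the pairs $(e_{1},\epsilon e)$, as $\epsilon\rightarrow 0$, shows that $e_{1}\wedge e\wedge\nabla v=0$ for every vector $e$. Since $n\geq 3$, it follows that $\nabla v$ is a multiple of $e_{1}$. In this case the rest of the basis is at our disposal, and we take $e_{2}$ to minimise $S$ among unit vectors orthogonal to $e_{1}$. This proves the claim.

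Choose $\iota$ taking $P_{0}$ to $x$ and an oriented orthonormal basis of $\fp$ to $e_{1},e_{2},e_{3}$. We use the same names for the vectors of this basis, and put $\zeta=X+iY$. The vectors $e_{4},\dots,e_{n}$ extend to parallel normal fields along $\iota(\cH)$. Define functions near the identity in $G$, depending on a small parameter $s$, by
$$F_{j,s}(g)=\tilde{v}(ge^{se_{j}})\quad(j\leq 3),\qquad F_{j,s}(g)=v\big(\exp_{\iota(gP_{0})}(se_{j})\big)\quad(j\geq 4).$$
For fixed $g$ these are the values of $v$ along $n$ mutually orthogonal unit speed geodesics through $\iota(gP_{0})$. Let a prime denote $\partial/\partial s$ at $s=0$. Then the lift of $\Delta v-\vert\nabla v\vert^{2}$ is $\sum_{j}(F_{j}''-(F_{j}')^{2})$. Setting $q_{j}(s)=\Lambda_{\zeta}F_{j,s}(1)$, we obtain from Lemma 1
\begin{equation}\label{sum}
Q_{Z}(\Delta v-\vert\nabla v\vert^{2})=\sum_{j=1}^{n}\Big(q_{j}''-2p_{j}q_{j}'-2(\zeta F_{j}')^{2}-2((i\zeta)F_{j}')^{2}\Big).
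\end{equation}
Let $\gamma_{j}(s)=\exp_{x}(se_{j})$. We estimate the two kinds of term separately.

\

Suppose that $j\leq 3$. Here we use the fact that right translation is holomorphic. We have $e^{z\zeta}e^{se_{j}}=e^{se_{j}}e^{z\zeta(s)}$ with $\zeta(s)={\rm Ad}(e^{-se_{j}})\zeta$, so
$$q_{j}(s)=\Lambda_{\zeta(s)}\tilde{v}(e^{se_{j}})\geq\phi(\gamma_{j}(s))\,\vert\zeta(s)\vert^{2},$$
with equality at $s=0$. Therefore, for an absolute constant $C$,
$$\vert q_{j}'\vert\leq C(\vert\phi\vert+\vert\nabla\phi\vert),\qquad q_{j}''\geq\Hess\phi(e_{j},e_{j})-C(\vert\phi\vert+\vert\nabla\phi\vert).$$
Next, $F_{j}'=e_{j}\tilde{v}$, and the $K$-invariance of $\tilde{v}$ gives
$$\zeta F_{j}'=Xe_{j}\tilde{v}+[iY,e_{j}]\tilde{v}=S(X,e_{j})-dv(e_{j}\times Y).$$
By Lemma 1 this is half the derivative of the quadratic form $\eta\mapsto\Lambda_{\eta}\tilde{v}(1)$ at $\eta=\zeta$, in the direction $e_{j}$. The form $\Lambda_{\eta}\tilde{v}(1)-\phi(x)\vert\eta\vert^{2}$ is non-negative and vanishes at $\zeta$, so $\zeta F_{j}'=\phi\langle X,e_{j}\rangle$. It also vanishes at $i\zeta$, so in the same way $(i\zeta)F_{j}'=-\phi\langle Y,e_{j}\rangle$. Thus the squared terms in (\ref{sum}) with $j\leq 3$ contribute $-2\phi^{2}$ in total.

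\

Suppose that $j\geq 4$. Now $F_{j}'$ is the lift of $dv(e_{j})$, so $\zeta F_{j}'=S(X,e_{j})$ and $(i\zeta)F_{j}'=-S(Y,e_{j})$. By (\ref{normal}), the $j$th term of (\ref{sum}) reduces to $q_{j}''$. The geodesics leaving $\iota(\cH)$ in the direction $e_{j}$ sweep out a totally geodesic $\bH^{4}$, with metric $ds^{2}+\cosh^{2}s\ g_{\cH}$. Put $t=\tanh s$. The formula for the Hessian in a warped product gives
$$\frac{q_{j}(s)}{\cosh^{2}s}=a^{2}S_{11}+b^{2}S_{22}-\frac{2ab}{\cosh s}\,p_{3}-(a^{2}+b^{2})\,t\,p_{j},$$
where the right hand side is evaluated at $\gamma_{j}(s)$, in the parallel frame along $\gamma_{j}$. At that point consider
$$Z(s)=\Big(ae_{1},\ \sqrt{b^{2}+(a^{2}-b^{2})t^{2}}\ e_{2},\ \frac{ab}{\cosh s}\,e_{3}+a^{2}t\,e_{j}\Big).$$
This is a triple, since the last vector has squared length
$$a^{2}b^{2}(1-t^{2})+a^{4}t^{2}=a^{2}\big(b^{2}+(a^{2}-b^{2})t^{2}\big).$$
Hence
\begin{align*}
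\frac{q_{j}(s)}{\cosh^{2}s}&=Q_{Z(s)}(v)+(a^{2}-b^{2})(t\,p_{j}-t^{2}S_{22})\\
&\geq\phi(\gamma_{j}(s))\big(1+(a^{2}-b^{2})t^{2}\big)+(a^{2}-b^{2})(t\,p_{j}-t^{2}S_{22}),
\end{align*}
with equality at $s=0$. Along $\gamma_{j}$ we have $p_{j}=sS_{jj}(x)+O(s^{2})$. Comparing second derivatives, we get
$$q_{j}''\geq\Hess\phi(e_{j},e_{j})-4\vert\phi\vert+2(a^{2}-b^{2})(S_{jj}-S_{22}).$$
The last term is non-negative by (\ref{normal}). Summing over $j$ proves Proposition 1.

\

We feed this into a maximum principle of the type used by Korevaar \cite{Ko} and Hamilton \cite{H}. Choose $c$ so large that the ball $B=\{\rho<c\}$ contains $\overline{\Omega}$, and put $\sigma=c-\rho$.

\begin{lem}
Let $V$ and $f$ be smooth functions in $\cP(\bH^{n})$. Let $h$ solve $\partial_{t}h=\Delta h-Vh$ in $B$, with zero boundary values and initial value $\sigma e^{-f}$. Then $-\log h(\cdot,t)\in\cP(B)$ for all $t>0$.
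\end{lem}

We begin by adjusting the initial value so that it is compatible with the boundary condition. Let $\beta$ be a smooth function on $\overline{B}$ equal to $e^{f}\Delta(\sigma e^{-f})/(2\vert\nabla\sigma\vert^{2})$ on $\partial B$. Let $\chi$ be a smooth function with $\chi(0)=0$, $\chi'(0)=1$ and $\chi=0$ on $[1,\infty)$. For small $\delta>0$ put
$$w=\delta\,\chi(\sigma/\delta)\,\beta,\qquad h_{0}=\sigma e^{-f-w}.$$
Then $h_{0}$ and $\Delta h_{0}$ vanish on $\partial B$. The function $w$ is supported in $\{\sigma\leq\delta\}$, and for unit triples we have
$$\vert Q_{Z}(w)\vert\leq C'\Big(1+\frac{\vert Z\sigma\vert^{2}}{\delta}\Big),\qquad Q_{Z}(-\log\sigma)=\frac{Q_{Z}(\rho)}{\sigma}+\frac{\vert Z\sigma\vert^{2}}{\sigma^{2}},$$
with $C'$ independent of $\delta$. So $-\log h_{0}\in\cP(B)$ for small $\delta$, by (\ref{rho}). As $\delta\rightarrow 0$ the functions $h_{0}$ converge uniformly to $\sigma e^{-f}$, and the corresponding solutions converge uniformly at each time. It is therefore enough to treat the solution $h$ with initial value $h_{0}$.

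Fix $T>0$. By Schauder theory (\cite{LSU}, Chapter IV), $h$ and its first two space derivatives are continuous on $\overline{B}\times[0,T]$. It is positive in $B$, and by the Hopf lemma $\nabla h=k\nabla\sigma$ on $\partial B\times[0,T]$, with $k>0$. If $Z$ is a unit triple at a boundary point with $\vert Zh\vert=0$, then $X$ and $Y$ are tangent to $\partial B$, and so $Q_{Z}(h)=kQ_{Z}(\sigma)<0$. By compactness there is an $A>0$ such that
$$-Q_{Z}(h)+A\vert Zh\vert^{2}>0$$
for all unit triples near $\partial B\times[0,T]$. Write $v=-\log h$ for the rest of this proof. By (\ref{chain}) we have $hQ_{Z}(v)=-Q_{Z}(h)+h^{-1}\vert Zh\vert^{2}$. Thus there is a compact set $B'\subset B$ such that $Q_{Z}(v)>0$ for all unit triples outside $B'$ and all $t\in[0,T]$.

The function $v$ satisfies $\partial_{t}v=\Delta v-\vert\nabla v\vert^{2}+V$. Let $M$ be the maximum of $C(1+\vert\nabla v\vert)+2$ on $B'\times[0,T]$, with $C$ as in Proposition 1. Let $\phi(t)=-\epsilon e^{(M+1)t}$, where $\epsilon>0$ is so small that $\vert\phi\vert\leq 1$ on $[0,T]$. At $t=0$ we have $Q_{Z}(v)>\phi$ for all unit triples. Suppose that equality occurs for the first time at some $t\in(0,T]$, necessarily at a point of $B'$. For the triple concerned, Proposition 1 gives
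$$-(M+1)\vert\phi\vert\geq\partial_{t}Q_{Z}(v)=Q_{Z}(\Delta v-\vert\nabla v\vert^{2})+Q_{Z}(V)\geq-M\vert\phi\vert,$$
which is absurd. Letting $\epsilon\rightarrow 0$ proves Lemma 2.

\

We can now prove the theorem. Take $V_{\Omega}$ as in $(*)$, and choose smooth functions $V_{j}\in\cP(\bH^{n})$ with $\vert V_{j}-jV_{\Omega}\vert\leq 1/j$ on $\overline{B}$. Let $u_{j}>0$ be the first Dirichlet eigenfunction of $-\Delta+V_{j}$ on $B$, with eigenvalue $\mu_{j}$. Normalise $u$ and the $u_{j}$ in $L^{2}$. If $h$ is the solution in Lemma 2 with $V=V_{j}$ and $f=0$, then $e^{\mu_{j}t}h$ converges locally uniformly to a positive multiple of $u_{j}$ as $t\rightarrow\infty$. Hence $-\log u_{j}\in\cP(B)$.

Using $u$ as a test function gives $\mu_{j}\leq\lambda_{1}+1/j$, and so
$$\int_{B}\vert\nabla u_{j}\vert^{2}+j\int_{B}V_{\Omega}u_{j}^{2}\leq\lambda_{1}+2/j.$$
A subsequence therefore converges, weakly in $H^{1}_{0}(B)$ and strongly in $L^{2}$, to a function which vanishes outside $\overline{\Omega}$. Since $\Omega$ is convex, such a function lies in $H^{1}_{0}(\Omega)$, as one sees by contracting it slightly towards an interior point. The limit is non-negative, has norm $1$ and has energy at most $\lambda_{1}$, so it is $u$. The potentials $V_{j}$ are uniformly bounded on $\Omega$, so interior elliptic estimates make the convergence locally uniform there. We conclude that $v=-\log u$ lies in $\cP(\Omega)$.

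\

It remains to make the inequality strict. Let $m(x)\geq 0$ be the minimum of $Q_{Z}(v)$ over unit triples at $x$. This is a continuous function on $\Omega$. Since $v\rightarrow\infty$ at $\partial\Omega$, the function $v-\rho$ has an interior minimum. At that point $Q_{Z}(v)\geq Q_{Z}(\rho)$, so $m$ is not identically zero. Also $\Delta v-\vert\nabla v\vert^{2}$ is the constant $\lambda_{1}$. So whenever a smooth function $\phi$ touches $m$ from below, Proposition 1 gives
\begin{equation}\label{visc}
\Delta\phi\leq C''(\phi+\vert\nabla\phi\vert)
\end{equation}
at the point of contact, with $C''$ uniform on compact subsets of $\Omega$.

We finish with Hopf's barrier argument. If $m$ has a zero, there is a closed ball in $\Omega$, with centre $y$ and radius $r$ say, on which $m$ vanishes only at one boundary point $z$. Let $N\subset\Omega$ be a small closed ball about $z$ which does not contain $y$. Put $d=\dist(y,\cdot)$ and $\psi=e^{-\alpha d^{2}}-e^{-\alpha r^{2}}$. For small $\epsilon>0$ the function $m-\epsilon\psi$ is positive on $\partial N$ and vanishes at $z$, so it attains its minimum $l\leq 0$ in the interior of $N$. At that point $\phi=\epsilon\psi+l$ touches $m$ from below, and
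$$0\leq\phi\leq\epsilon e^{-\alpha d^{2}},\qquad\vert\nabla\phi\vert=2\alpha d\,\epsilon e^{-\alpha d^{2}},\qquad\Delta\phi=(4\alpha^{2}d^{2}-O(\alpha))\,\epsilon e^{-\alpha d^{2}}.$$
For large $\alpha$ this contradicts (\ref{visc}). So $m>0$ everywhere, and Theorem 1 is proved.

\

We turn to Corollary 1. The function $v$ is proper and has positive definite Hessian on a convex domain. So it has exactly one critical point, which is fixed by every symmetry of $\Omega$. Taking $X$ and $Y$ along principal directions of a level set gives $a^{2}\kappa_{i}+b^{2}\kappa_{j}>2ab$ for all $(a,b)\neq(0,0)$. Thus $\kappa_{i}>0$ and $\kappa_{i}\kappa_{j}>1$, and the second item follows from the Gauss equation.

For the third item we use a comparison theorem from \cite{BQ}, \cite{AN}. Suppose that ${\rm Ric}+\Hess f\geq k$ on a smooth compact strictly convex domain of diameter $D$. Then the first non-zero Neumann eigenvalue for the measure $e^{-f}d{\rm vol}$ is at least that for the measure $e^{-ks^{2}/2}ds$ on $[-D/2,D/2]$. When $k=-(n-1)$ the latter density lies between $1$ and $e^{(n-1)D^{2}/8}$, so the eigenvalue is at least $\Gamma=\pi^{2}D^{-2}e^{-(n-1)D^{2}/8}$, which decreases with $D$. Apply this with $f=2v$ on the sublevel sets of $v$, and let these exhaust $\Omega$. For $\psi\in C^{\infty}_{c}(\Omega)$ we get
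$$\int\big(\vert\nabla\psi\vert^{2}-\lambda_{1}\psi^{2}\big)=\int\vert\nabla(\psi/u)\vert^{2}u^{2}\geq\Gamma\Big(\int\psi^{2}-\Big(\int\psi u\Big)^{2}\Big).$$
By density we may take $\psi$ to be a second eigenfunction, which gives $\lambda_{2}-\lambda_{1}\geq\Gamma$.

\section{The higher rank case}

Let $G$ now be any connected complex reductive group, with maximal compact subgroup $K$. Write $i\fp$ for the Lie algebra of $K$. A $K$-invariant inner product on $\fp$ makes $G/K$ a symmetric space of non-positive curvature. An example is the space of positive definite Hermitian matrices of a given size. The product $X\times Y=i[X,Y]$ on $\fp$ is $K$-equivariant, so it is defined on every tangent space of $G/K$. Horoballs are the sublevel sets of Busemann functions, and horoconvexity has the same meaning as before.

\begin{prop}
Let $u$ be the first Dirichlet eigenfunction of a bounded horoconvex domain in $G/K$. Then $v=-\log u$ satisfies
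$$\Hess v(X,X)+\Hess v(Y,Y)>2\,\vert dv(X\times Y)\vert$$
whenever $X,Y$ are not both zero. In particular, the Hessian of $\log u$ is negative definite.
\end{prop}

A triple now means $(X,Y,X\times Y)$, and $\cP$ consists of the continuous functions whose lift to $G$ is plurisubharmonic. Lemma 1 is unchanged. So is Proposition 1, with $C$ depending on $G/K$. In its proof we take any orthonormal basis $e_{j}$ of $\fp$, and every direction is treated as in the case $j\leq 3$.

To define $\rho$, embed $G$ as a closed subgroup of $SL(N,\bC)$ with $K\subset SU(N)$, and set $\rho(gK)={\rm tr}\,(gg^{*})$. This function is proper and its lift is strictly plurisubharmonic, so (\ref{rho}) holds. We take $c$ to be a large regular value of $\rho$.

It remains to check $(*)$. By the argument in Section 3, it suffices to show that a Busemann function $b$ lies in $\cP$. We calculate at the base point. Let $\nu=\nabla b\in\fp$ and $A={\rm ad}\,\nu$, which is a Hermitian operator on $\fp\otimes\bC$. The Jacobi equation in the direction $\nu$ is $J''=A^{2}J$, so $\Hess b$ is the restriction to $\fp$ of $\vert A\vert=\sqrt{A^{2}}$. For $\zeta=X+iY$ we have $\langle A\zeta,\zeta\rangle=-2\langle\nu,X\times Y\rangle$. Hence
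$$Q_{Z}(b)=\langle(\vert A\vert+A)\zeta,\zeta\rangle\geq 0.$$
With these ingredients, Lemma 2 and the rest of the proof of Theorem 1 apply word for word.

\

When $G$ is a torus the cross product vanishes, horoballs are half-spaces and $\cP$ is the cone of all convex functions. Proposition 2 is then the original theorem of Brascamp and Lieb. From this point of view, convex domains are the natural class in Euclidean space because plurisubharmonicity and convexity coincide for an abelian group. The same point of view underlies Berndtsson's complex version of the Pr\'ekopa theorem \cite{Be}, which suggested to us that $\cP$ should be preserved by the heat equation.

\section{Review of convex domains in hyperbolic space}

Here we verify $(*)$, and then explain why the hypotheses of Theorem 1 cannot be relaxed to a smaller curvature bound.

Let $f$ be a smooth function with $\vert\nabla f\vert=1$, whose level sets have positive principal curvatures with $\kappa_{i}\kappa_{j}\geq 1$ for $i\neq j$. Write $I\!I$ for their second fundamental form, and $X',Y'$ for the components of $X,Y$ orthogonal to $\nabla f$. The eigenvalues of $I\!I$ on $2$-vectors are the products $\kappa_{i}\kappa_{j}$, so
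\begin{align*}
\Hess f(X,X)+\Hess f(Y,Y)&\geq 2\sqrt{I\!I(X',X')\,I\!I(Y',Y')-I\!I(X',Y')^{2}}\\
&\geq 2\,\vert X'\wedge Y'\vert=2\,\vert X\wedge Y\wedge\nabla f\vert.
\end{align*}
Thus $f$ lies in $\cP$. This applies to Busemann functions, for which all $\kappa_{i}=1$.

Suppose that $\Omega$ is horoconvex. For each $z\in\partial\Omega$ there is a Busemann function $b_{z}$ with $b_{z}(z)=0$ and $b_{z}<0$ on $\Omega$. If $y\notin\overline{\Omega}$, a geodesic from a point of $\Omega$ to $y$ meets the boundary at some point $z$, and $b_{z}(y)>0$ because $b_{z}$ is convex. So $\Omega$ is the intersection of the convex sets $\{b_{z}<0\}$, and $\overline{\Omega}$ is the zero set of
$$V_{\Omega}=\max\big(0,\ \sup_{z}b_{z}\big).$$
This function is Lipschitz. It lies in $\cP(\bH^{n})$ because a continuous supremum of plurisubharmonic functions is plurisubharmonic.

Suppose that $\Omega$ is of the second kind, and let $V_{\Omega}$ be the distance to $\Omega$. This is smooth outside $\overline{\Omega}$. With $t=\tanh s$, the level set at distance $s$ has principal curvatures
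\begin{equation}\label{parallel}
\kappa_{i}(s)=\frac{\kappa_{i}+t}{1+t\kappa_{i}}.
\end{equation}
The identity
$$(\kappa_{i}+t)(\kappa_{j}+t)-(1+t\kappa_{i})(1+t\kappa_{j})=(\kappa_{i}\kappa_{j}-1)(1-t^{2})$$
shows that $\kappa_{i}(s)\kappa_{j}(s)\geq 1$. So the lifts of $V_{\Omega}$ are plurisubharmonic where they are positive. Where they vanish the sub-mean value inequality is automatic, and $(*)$ follows. The strict form of this curvature condition is also known to be preserved by certain curvature flows of hypersurfaces in $\bH^{n}$, by work of Andrews, Chen and Wei \cite{ACW}.

\

Our last statement is a variant of the constructions with a narrow neck in \cite{Sh} and \cite{B+}.

\begin{prop}
For every $\kappa<1$ there is a smooth bounded convex domain in $\bH^{n}$, with all principal curvatures at least $\kappa$, whose first Dirichlet eigenfunction is not log-concave.
\end{prop}

Choose $r>0$ with $\tanh r\geq\kappa$. Fix a geodesic through $o$ and use Fermi co-ordinates about it, in which the metric is $ds^{2}+\cosh^{2}s\,d\tau^{2}+\sinh^{2}s\,d\theta^{2}$ and $o$ is the point $s=\tau=0$. Let $\mu(l)$ be the first Dirichlet eigenvalue of the tube $\{s<l\}$ modulo a unit translation in $\tau$. It is strictly decreasing in $l$, and the eigenfunction $h_{l}>0$ depends only on $s$. Put $\mu=\mu(r+3)$ and $h=h_{r+3}$, scaled so that $h\geq 1$ for $s\leq r+2$.

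Cutting off $h_{r+4}$ slowly in $\tau$ gives a compactly supported function on $\bH^{n}$ with Rayleigh quotient less than $\mu$. So we can fix $R$ and $\epsilon>0$ such that a ball of radius $R$ has first eigenvalue less than $\mu-\epsilon^{2}$. Choose $T$ with $\cosh\epsilon T>h(0)$, and put
$$H=h(s)\,\frac{\cosh\epsilon\tau}{\cosh\epsilon T}.$$
Then $\Delta H\leq-(\mu-\epsilon^{2})H$ and $H(o)<1$.

Let $E$ be the convex hull of the two balls of radius $R$ centred on the axis at $\tau=\pm L$. Smooth the convex function $\dist(E,\cdot)$ by averaging over isometries, symmetrise it under the point reflection in $o$, and take a sublevel set. This gives a smooth symmetric convex body which contains $E$ and lies within distance $1$ of it. Let $\Omega$ be the $r$-neighbourhood of this body. By (\ref{parallel}) its principal curvatures are at least $\kappa$. It contains a ball of radius $R$, so $\lambda_{1}<\mu-\epsilon^{2}$.

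The set $\Omega_{T}=\Omega\cap\{\vert\tau\vert<T\}$ lies in $\{s\leq R+r+1\}$, so it is bounded independently of $L$. In the projective model one sees that, on compact sets, $E$ converges to the axis as $L\rightarrow\infty$. Hence $\Omega_{T}\subset\{s\leq r+2\}$ for large $L$. Scale the eigenfunction so that $\max u=1$. Then $u\leq H$ on $\partial\Omega_{T}$. The ratio $u/H$ has no interior maximum in $\Omega_{T}$, since at such a point we would have
$$-\lambda_{1}=\frac{\Delta u}{u}\leq\frac{\Delta H}{H}\leq-(\mu-\epsilon^{2}).$$
So $u(o)\leq H(o)<1$. But $u$ is invariant under the point reflection, whose only fixed point is $o$. If $-\log u$ were convex then, as in \cite{D}, its minimum would be at $o$, and we would have $u(o)=1$. This proves Proposition 3.

\begin{thebibliography}{99}

\bibitem{ACW} B. Andrews, X. Chen and Y. Wei, {\em Volume preserving flow and Alexandrov--Fenchel inequalities in hyperbolic space}, J. Eur. Math. Soc. 23 (2021).

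\bibitem{AN} B. Andrews and L. Ni, {\em Eigenvalue comparison on Bakry--Emery manifolds}, Comm. Partial Differential Equations 37 (2012).

\bibitem{AL} H. Azad and J.-J. Loeb, {\em Plurisubharmonic functions and K\"ahlerian metrics on complexification of symmetric spaces}, Indag. Math. (N.S.) 3 (1992), 365--375.

\bibitem{BQ} D. Bakry and Z. Qian, {\em Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. 155 (2000).

\bibitem{Be} B. Berndtsson, {\em Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions}, Math. Ann. 312 (1998).

\bibitem{B+} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei and V.-M. Wheeler, {\em The vanishing of the fundamental gap of convex domains in $\bH^{n}$}, Ann. Henri Poincar\'e 23 (2022).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, {\em On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).

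\bibitem{DENW} X. Dai, J. Ennis, X. H. Nguyen and G. Wei, {\em Log-concavity and level-set horoconvexity of the first eigenfunction on horoconvex domains in the hyperbolic plane}, preprint (2026).

\bibitem{D} S. K. Donaldson, {\em A note on the $\alpha$-invariant of the Mukai-Umemura 3-fold}, arXiv preprint (2007).

\bibitem{GP} M. Grossi and L. Provenzano, {\em On the critical points of semi-stable solutions on convex domains of Riemannian surfaces}, Math. Ann. 389 (2024).

\bibitem{H} R. S. Hamilton, {\em Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem{KST} G. Khan, S. Saha and M. Tuerkoen, {\em Concavity properties of solutions of elliptic equations under conformal deformations}, arXiv preprint (2024).

\bibitem{KT} G. Khan and M. Tuerkoen, {\em Spectral gap estimates on conformally flat manifolds}, arXiv preprint (2024).

\bibitem{Ko} N. J. Korevaar, {\em Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983).

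\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, {\em Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc. (1968).

\bibitem{LW} Y. I. Lee and A. N. Wang, {\em Estimate of $\lambda_{2}-\lambda_{1}$ on spheres}, Chinese J. Math. 15 (1987).

\bibitem{NSW} X. H. Nguyen, A. Stancu and G. Wei, {\em The fundamental gap of horoconvex domains in $\bH^{n}$}, Int. Math. Res. Not. (2022).

\bibitem{Sh} Y. Shih, {\em A counterexample to the convexity property of the first eigenfunction on a convex domain of negative curvature}, Comm. Partial Differential Equations 14 (1989).

\bibitem{WX} G. Wei and L. Xiao, {\em Super log-concavity of the first eigenfunctions for horo-convex domains in hyperbolic space}, arXiv preprint (2025).

\end{thebibliography}

\end{document}
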